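\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Zzz}{{\mathbb Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\gt}{\widetilde{g}}

\begin{document}

\title[Toric $g$-vectors and Narayana symmetry]
{The toric $g$-vector of a simple polytope via Narayana symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ehrenborg, Hetyei and Readdy
that expands the toric $g$-vector of a simple polytope in terms of its
$\gamma$-vector with nonnegative integer coefficients.
The proof starts from Stanley's defining recursion and reduces it to the
symmetry of the Narayana numbers.
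We also deduce, from a single application of row insertion, their
interpretations of the toric $g$-vectors of the associahedron, the
cyclohedron and all chordal nestohedra.
\end{abstract}

\maketitle

\section{Introduction}

Stanley defined the toric $g$-polynomial of a polytope in 1987 by a
recursion over its faces~\cite{Stanley_toric}.
Each step of the recursion discards half of a polynomial, which makes
closed formulas hard to find.
For simple polytopes Kalai noticed that the outcome is determined by the
face numbers; see~\cite[Section~2]{Stanley_toric}.
Hetyei made this dependence explicit~\cite{Hetyei_toric}.
Recently Ehrenborg, Hetyei and Readdy~\cite[Theorem~3.4]{EHR} found that
it takes an especially useful form in terms of Gal's
$\gamma$-vector~\cite{Gal}. For a simple polytope $P$ of dimension $n$
they showed that
\begin{align*}
g(P,x) & = \sum_{j=0}^{\lfloor n/2 \rfloor} \gamma_{j}(P) \cdot g_{n,j}(x),
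\end{align*}
where the $g_{n,j}(x)$ are explicit polynomials with nonnegative integer
coefficients. All of their results on nestohedra rest on this expansion.
It also motivated the work of Xiao~\cite{Xiao} and
Alexandersson~\cite{Alexandersson} on the zeros of the
polynomials~$g_{n,j}(x)$.

The only earlier proof known to us is the one in~\cite{EHR}.
It transforms Hetyei's formula~\cite[Corollary~6.9]{Hetyei_toric}, using
a lattice path interpretation of its coefficients due to
Krattenthaler~\cite[Remark~6.12]{Hetyei_toric}.
Most of the difficulty lies in Hetyei's formula.
Its derivation passes from the toric polynomials to the $cd$-index by a
variant of the Bayer--Ehrenborg formula~\cite{Bayer_Ehrenborg}, describes
the $cd$-index of a simplicial poset by Andr\'e
permutations~\cite{Hetyei_Andre}, and ends with an inductive verification.
In the introduction of~\cite{Hetyei_toric} Hetyei asks for a more
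combinatorial explanation and suggests looking for it among models
involving the Narayana numbers.

In this paper we prove the expansion, together with the nonnegativity of
its coefficients, directly from Stanley's definition.
Let $L$ be the linear map that sends $y^{m}$ to the Narayana polynomial
$N_{m}(x)$. Our starting point is the identity
\begin{align*}
g_{n,j}(x) & = L\bigl(y^{j} \cdot (y+1-x)^{n-2j}\bigr) .
\end{align*}
In this form the sum over all nonempty faces in Stanley's recursion is a
change of variables, and the recursion itself becomes the symmetry
$x^{m+1} N_{m}(1/x) = N_{m}(x)$.
The symmetry fails only for $m=0$, and the error is exactly the
contribution of the empty face.
The proof needs neither flag vectors nor the $cd$-index, and it uses no
result of~\cite{EHR} or~\cite{Hetyei_toric}.

The paper is arranged as follows.
Section~\ref{section_preliminaries} contains the definitions, and
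Section~\ref{section_main} contains the whole proof.
The next two sections treat the applications.
In Section~\ref{section_functions} we relate $g_{n,j}(x)$ to
$123$-avoiding functions, and in Section~\ref{section_nestohedra} we
recover the combinatorial models of~\cite{EHR}.
Section~\ref{section_remarks} collects a few remarks.

\section{Preliminaries}
\label{section_preliminaries}

Throughout we write $[n] = \{1,2,\ldots,n\}$ and
\begin{align*}
c & = x-1 .
\end{align*}
The faces of a polytope $P$ include $P$ itself.
All sums over faces range over \emph{nonempty} faces.

\subsection{The toric $g$-polynomial}

Let $P$ be a polytope of dimension $n \geq 0$.
Stanley's recursion~\cite[Section~2]{Stanley_toric}, applied to the face
lattice of $P$, reads as follows. Set
\begin{align}
\label{equation_definition}
f(P,x) & = c^{n} + \sum_{F \neq P} c^{n-1-\dim F} \cdot g(F,x) ,
\end{align}
where the term $c^{n}$ comes from the empty face.
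The \emph{toric $g$-polynomial} $g(P,x)$ consists of the terms of degree
at most $n/2$ in $(1-x) \cdot f(P,x)$.
Its coefficients form the \emph{toric $g$-vector}.

\subsection{Simple polytopes}

An $n$-dimensional polytope $P$ is \emph{simple} if each vertex lies on
exactly $n$ facets. In that case all of its faces are simple, and the
faces containing a given nonempty face $E$ form a Boolean algebra of rank
$n - \dim E$.
The polynomial $h(P,x) = \sum_{E} (x-1)^{\dim E}$ is monic of degree $n$,
and it is palindromic by the Dehn--Sommerville relations.
Hence there are unique integers $\gamma_{j}(P)$, the entries of the
\emph{$\gamma$-vector}, such that
\begin{align*}
h(P,x) & = \sum_{j=0}^{\lfloor n/2 \rfloor}
\gamma_{j}(P) \cdot x^{j} \cdot (1+x)^{n-2j} ,
\end{align*}
and $\gamma_{0}(P) = 1$. We record them in the polynomial
\begin{align*}
\Gamma_{P}(s,t) & = \sum_{j=0}^{\lfloor n/2 \rfloor}
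\gamma_{j}(P) \cdot s^{n-2j} \cdot t^{j} .
\end{align*}
Comparing the two expressions for $b^{n} \cdot h(P,a/b)$ gives
\begin{align}
\label{equation_homogeneous}
\Gamma_{P}(a+b,ab) & = \sum_{E} (a-b)^{\dim E} \cdot b^{n-\dim E} .
\end{align}

\subsection{Dyck words}

A word in the letters $U$ and $D$ is a \emph{ballot word} if no prefix
has more $D$'s than $U$'s. Its \emph{height} is the number of $U$'s minus
the number of $D$'s.
A \emph{Dyck word} of semilength $m$ is a ballot word of length $2m$ and
height $0$. These are counted by the Catalan number
$C_{m} = \frac{1}{m+1}\binom{2m}{m}$.
A \emph{peak} is an occurrence of $UD$ in two adjacent positions.

The \emph{Narayana polynomial} $N_{m}(x)$ enumerates the Dyck words of
semilength $m$ by their number of peaks.
Thus $N_{0}(x) = 1$, $N_{1}(x) = x$ and $N_{2}(x) = x + x^{2}$.
The classical symmetry of the Narayana numbers states that
\begin{align}
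\label{equation_symmetry}
x^{m+1} \cdot N_{m}(1/x) & =
\begin{cases}
N_{m}(x) & \text{if } m \geq 1, \\
N_{0}(x) + c & \text{if } m = 0.
\end{cases}
\end{align}
For completeness we recall why. A nonempty Dyck word factors uniquely as
$UuDv$ with Dyck words $u$ and $v$. Hence
$M(x,z) = \sum_{m \geq 1} N_{m}(x) z^{m}$ is the unique power series in
$z$ satisfying $M = z (x+M)(1+M)$. The series $x \cdot M(1/x,xz)$
satisfies the same equation, so it equals $M(x,z)$.

\section{The toric $g$-polynomial of a simple polytope}
\label{section_main}

We use two families of polynomials introduced in~\cite{EHR}.
For $0 \leq j \leq n/2$ the \emph{toric $g$-contribution polynomial} is
\begin{align}
\label{equation_contribution}
g_{n,j}(x) & = \sum_{k=0}^{\lfloor n/2 \rfloor}
C_{n-j-k} \cdot \binom{n-k}{k} \cdot (x-1)^{k} .
\end{align}
For $0 \leq \ell \leq 2m$ the \emph{peak polynomial} $p_{m,\ell}(x)$
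enumerates the Dyck words of semilength $m$ by the number of peaks
contained in their first $\ell$ letters.
Finally, let $L : \Zzz[x][y] \longrightarrow \Zzz[x]$ be the
$\Zzz[x]$-linear map given by $L(y^{m}) = N_{m}(x)$ for $m \geq 0$.

The first equality in the next lemma appears in~\cite{EHR}, and the
recurrence in its proof is a version of~\cite[Lemma~5.1]{EHR}.
We obtain both equalities by solving this recurrence, once from each end.

\begin{lemma}
\label{lemma_contribution}
For $0 \leq j \leq n/2$ we have
\begin{align*}
g_{n,j}(x) & = p_{n-j,n}(x) = L\bigl(y^{j} \cdot (y-c)^{n-2j}\bigr) .
\end{align*}
\end{lemma}
\begin{proof}
For $2 \leq \ell \leq 2m$ we claim that
\begin{align}
\label{equation_recurrence}
p_{m,\ell} - p_{m,\ell-1} & = c \cdot p_{m-1,\ell-2} .
\end{align}
Only the words $uUDv$ with $u$ of length $\ell-2$ contribute to the
left-hand side. Here $uv$ is an arbitrary Dyck word of semilength $m-1$,
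and the contribution is $x^{k+1} - x^{k} = c \cdot x^{k}$ when $u$ has
$k$ peaks. This proves the claim.

For $\ell \leq 1$ we have $p_{m,\ell} = C_{m}$. Hence
\eqref{equation_recurrence} and Pascal's rule give, by induction on~$\ell$,
\begin{align*}
p_{m,\ell} & = \sum_{k=0}^{\lfloor \ell/2 \rfloor}
C_{m-k} \cdot \binom{\ell-k}{k} \cdot c^{k} .
\end{align*}
At the other end we have $p_{m,2m} = L(y^{m})$. For $1 \leq r \leq m$
equation~\eqref{equation_recurrence} says that
$p_{m,2m-r} = p_{m,2m-(r-1)} - c \cdot p_{m-1,2(m-1)-(r-1)}$.
Hence, by induction on~$r$,
\begin{align*}
p_{m,2m-r} & = L\bigl(y^{m-r} \cdot (y-c)^{r}\bigr)
\qquad \text{for } 0 \leq r \leq m .
\end{align*}
Now take $m = n-j$, $\ell = n$ and $r = n-2j$.
\end{proof}

The second lemma is a standard double count of pairs of faces.

\begin{lemma}
\label{lemma_faces}
Every $n$-dimensional simple polytope $P$ satisfies
\begin{align*}
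\sum_{F} c^{n-\dim F} \cdot \Gamma_{F}(s,t)
& = \Gamma_{P}(s+2c,\, t+cs+c^{2}) .
\end{align*}
\end{lemma}
\begin{proof}
Since $a+b$ and $ab$ are algebraically independent over $\Zzz[x]$, we may
assume that $s = a+b$ and $t = ab$.
By~\eqref{equation_homogeneous} and the binomial theorem the left-hand
side equals
\begin{align*}
\sum_{E} (a-b)^{\dim E} \sum_{F \supseteq E}
b^{\dim F - \dim E} \cdot c^{n-\dim F}
& = \sum_{E} (a-b)^{\dim E} \cdot (b+c)^{n-\dim E} .
\end{align*}
This is~\eqref{equation_homogeneous} evaluated at $a+c$ and $b+c$.
These two elements have sum $s+2c$ and product $t+cs+c^{2}$.
\end{proof}

\begin{theorem}[Ehrenborg--Hetyei--Readdy]
\label{theorem_main}
Let $P$ be a simple polytope of dimension~$n$. Then
\begin{align*}
g(P,x) & = \sum_{j=0}^{\lfloor n/2 \rfloor} \gamma_{j}(P) \cdot g_{n,j}(x) .
\end{align*}
The coefficient of $x^{k}$ in $g_{n,j}(x)$ counts the Dyck words of
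semilength $n-j$ with $k$ peaks in their first $n$ letters.
In particular, each entry of the toric $g$-vector is a linear combination
of the $\gamma_{j}(P)$ with nonnegative integer coefficients.
\end{theorem}
\begin{proof}
The statement about the coefficients is part of
Lemma~\ref{lemma_contribution}.
Let $\gt(P,x)$ denote the right-hand side of the formula.
By the same lemma $\gt(F,x) = L(\Gamma_{F}(y-c,y))$ for every nonempty
face~$F$. Substitute $s = y-c$ and $t = y$ in Lemma~\ref{lemma_faces} and
apply $L$. Since $y + c(y-c) + c^{2} = xy$, we obtain
\begin{align}
\label{equation_face_sum}
\sum_{F} c^{n-\dim F} \cdot \gt(F,x)
& = L\bigl(\Gamma_{P}(y+c,xy)\bigr) .
\end{align}

Next expand $(y-c)^{n-2j}$ in Lemma~\ref{lemma_contribution} and replace
$x$ by $1/x$. As $-c$ becomes $c/x$, the
symmetry~\eqref{equation_symmetry} yields
\begin{align*}
x^{n+1} \cdot g_{n,j}(1/x)
& = x^{j} \cdot \sum_{i=0}^{n-2j} \binom{n-2j}{i} \cdot c^{i} \cdot
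x^{n-j-i+1} \cdot N_{n-j-i}(1/x) \\
& = L\bigl((xy)^{j} \cdot (y+c)^{n-2j}\bigr) + \delta_{j,0} \cdot c^{n+1} .
\end{align*}
Here we used that $N_{0}$ occurs only for $j=0$ and $i=n$.
Multiply by $\gamma_{j}(P)$ and sum over~$j$.
By $\gamma_{0}(P) = 1$ and~\eqref{equation_face_sum} the result is
\begin{align}
\label{equation_functional}
x^{n+1} \cdot \gt(P,1/x)
& = c^{n+1} + \sum_{F} c^{n-\dim F} \cdot \gt(F,x) .
\end{align}

By induction on $n$ we may assume that $\gt(F,x) = g(F,x)$ for all
nonempty faces $F \neq P$; for $n=0$ there are no such faces.
By~\eqref{equation_definition} the right-hand side
of~\eqref{equation_functional} is then $c \cdot f(P,x) + \gt(P,x)$, that is,
\begin{align*}
(1-x) \cdot f(P,x) & = \gt(P,x) - x^{n+1} \cdot \gt(P,1/x) .
\end{align*}
By~\eqref{equation_contribution} the degree of $\gt(P,x)$ is at most
$n/2$, so every term of $x^{n+1} \cdot \gt(P,1/x)$ has degree greater
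than $n/2$. Discarding these terms leaves $g(P,x) = \gt(P,x)$.
\end{proof}

\begin{example}
A polygon $P$ with $m$ vertices has $\Gamma_{P}(s,t) = s^{2} + (m-4)t$, and
\begin{align*}
L\bigl((y-c)^{2} + (m-4)y\bigr)
& = (x+x^{2}) - 2cx + c^{2} + (m-4)x = 1 + (m-3)x .
\end{align*}
\end{example}

\section{Functions with prescribed content}
\label{section_functions}

Let $f : [n] \longrightarrow [n]$ be a function.
Its \emph{content} is the vector $(q_{1},\ldots,q_{n})$ with
$q_{i} = |f^{-1}(i)|$.
Following~\cite{EHR}, we call $i$ an \emph{ascent} of $f$ if
$f(i) \leq f(i+1)$, and we call $f$ \emph{$123$-avoiding} if the word
$f(1) \cdots f(n)$ has no weakly increasing subsequence of length~$3$.
The content of such a function lies in $\{0,1,2\}^{n}$.

We need three classical properties of row insertion;
see~\cite{Schensted} and~\cite[Sections~1.1, 3.1 and~4.1]{Fulton}.
\begin{itemize}
\item[(i)]
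Inserting $f(1),\ldots,f(n)$ is a bijection from the functions of content
$q$ to the pairs $(S,T)$ of tableaux of the same shape, where $S$ is
semistandard of content $q$ and $T$ is standard.
\item[(ii)]
The number of columns is the greatest length of a weakly increasing
subsequence of $f(1) \cdots f(n)$.
\item[(iii)]
We have $f(i) \leq f(i+1)$ if and only if $i+1$ lies in a column of $T$
strictly to the right of the column of $i$.
\end{itemize}

The next proposition is implicit in~\cite[Sections~4 and~6]{EHR}, where
it comes from the bijections of Garsia--Haiman and Krattenthaler and an
inductive bijection on compatible Dyck words.
We instead glue two tableaux into one Dyck word.
For permutations this device is classical;
see~\cite[Section~5.1.4]{Knuth}.
For other recent work on parking functions avoiding a monotone pattern,
see~\cite{Adenbaum}.

\begin{proposition}
\label{proposition_content}
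Let $q \in \{0,1,2\}^{n}$ have sum $n$ and exactly $j$ entries equal
to~$2$. Then $g_{n,j}(x)$ enumerates the $123$-avoiding functions of
content $q$ by their number of ascents.
\end{proposition}
\begin{proof}
By (i) and (ii) these functions correspond to the pairs $(S,T)$ with at
most two columns.
Two strictly increasing columns form a semistandard tableau exactly when,
for every $i$, the first has at least as many entries in $[i]$ as the second.

Read the entries of $T$ in increasing order, writing $U$ for the first
column and $D$ for the second. This encodes $T$ by an arbitrary ballot
word $u$ of length~$n$. By (iii) the peaks of $u$ correspond to the
ascents of the function.
In $S$, each of the $j$ repeated values must occur once in each column,
so these values do not affect the condition above.
Reading the other entries in the same way encodes $S$ by an arbitrary
ballot word $v$ of length $n-2j$.
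The two tableaux have the same shape if and only if $u$ and $v$ have the
same height.

Let $v^{*}$ be $v$ written backwards with $U$ and $D$ exchanged.
Then $(u,v) \longmapsto uv^{*}$ is a bijection onto the Dyck words of
semilength $n-j$, and $u$ consists of the first $n$ letters of $uv^{*}$.
The enumerator is therefore $p_{n-j,n}(x)$, which is $g_{n,j}(x)$ by
Lemma~\ref{lemma_contribution}.
\end{proof}

\begin{example}
The function $(7,5,10,7,3,6,1,4,3,1)$, taken from~\cite{EHR}, has $j=3$
and ascents $2$, $5$ and $7$. The columns of $S$ are $(1,3,4,5,7,10)$ and
$(1,3,6,7)$, so $v = UUDU$. The second column of $T$ is $(3,4,6,8)$, so
$u = UUDDUDUDUU$. The peaks of $u$ begin in positions $2$, $5$ and $7$.
\end{example}

\section{Toric $g$-polynomials of nestohedra}
\label{section_nestohedra}

A \emph{connected building set} $\BB$ on $[n+1]$ is a family of nonempty
subsets that contains $[n+1]$, all singletons, and the union of any two
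intersecting members.
Its \emph{nestohedron} $P_{\BB}$ is the Minkowski sum of the simplices
$\operatorname{conv}\{e_{i} : i \in I\}$ for $I \in \BB$.
This is a simple polytope of dimension~$n$.
The family $\BB$ is \emph{chordal} if deleting the least element from a
non-singleton member always gives a member.
A permutation $\pi$ of $[n+1]$ is a \emph{$\BB$-permutation} if, for
each~$i$, some member of $\BB$ contained in $\{\pi(1),\ldots,\pi(i)\}$
contains both $\pi(i)$ and $\max\{\pi(1),\ldots,\pi(i)\}$.
When $\BB$ consists of all nonempty subsets, $P_{\BB}$ is the
permutahedron and every permutation is a $\BB$-permutation.

As in~\cite{EHR}, we take the $\gamma$-vectors
from~\cite[Propositions~11.14 and~11.15, Theorem~11.6]{PRW}.

\begin{theorem}[Postnikov--Reiner--Williams]
\label{theorem_PRW}
In dimension $n$, the associahedron has
$\gamma_{j} = \binom{n}{2j} \cdot C_{j}$ and the cyclohedron has
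$\gamma_{j} = \binom{n}{2j} \cdot \binom{2j}{j}$.
If $\BB$ is a connected chordal building set on $[n+1]$, then
$\gamma_{j}(P_{\BB})$ counts the $\BB$-permutations that have $j$
descents, no two consecutive descents and no descent in position $n$.
\end{theorem}

An \emph{increasing plane tree} is a rooted plane tree on the vertex set
$[n+1]$ in which each child is larger than its parent.
It becomes a \emph{parking tree} when its edges are labeled bijectively
by $[n]$ so that the edges from any vertex to its children increase from
left to right.
A parking tree \emph{encodes} the function sending $i$ to the parent
endpoint of the edge labeled~$i$.
This is a \emph{parking function}, meaning that $|f^{-1}([k])| \geq k$
for all $k \in [n]$, because the parents of $2,\ldots,k+1$ lie in $[k]$.
If every vertex has at most two children, we regard an only child as a
right child. The \emph{inorder permutation} of the tree then lists,
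recursively, the left subtree, the root and the right subtree.

The following statement combines Theorems~6.2, 7.3, 9.3 and~10.6
of~\cite{EHR}.

\begin{theorem}[Ehrenborg--Hetyei--Readdy]
The coefficient of $x^{k}$ in $g(P,x)$ counts the following objects.
\begin{itemize}
\item[(a)]
For the $n$-dimensional associahedron: the $123$-avoiding parking
functions on $[n]$ with $k$ ascents.
\item[(b)]
For the $n$-dimensional cyclohedron: the $123$-avoiding functions
$[n] \longrightarrow [n]$ with $k$ ascents.
\item[(c)]
For $P_{\BB}$, where $\BB$ is a connected chordal building set on
$[n+1]$: the parking trees that encode a $123$-avoiding function with $k$
ascents and whose inorder permutation is a $\BB$-permutation.
For the permutahedron the last condition is vacuous.
\end{itemize}
\end{theorem}
\begin{proof}
View a content $q \in \{0,1,2\}^{n}$ as the path with steps
$(1,q_{i}-1)$. There are $\binom{n}{2j} \cdot \binom{2j}{j}$ contents
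with sum $n$ and $j$ entries equal to $2$.
The parking condition says that the path never goes below the axis, and
it holds for $\binom{n}{2j} \cdot C_{j}$ of them.
These are the values of $\gamma_{j}$ in Theorem~\ref{theorem_PRW}.
Hence (a) and (b) follow from Theorem~\ref{theorem_main} by summing
Proposition~\ref{proposition_content} over contents.

For (c), fix an increasing plane tree and let $q_{i}$ be the number of
children of the vertex~$i$. The ways of making it a parking tree
correspond bijectively to the functions of content $(q_{1},\ldots,q_{n})$.
Thus the tree contributes nothing if some $q_{i} \geq 3$.
Otherwise, by Proposition~\ref{proposition_content}, it contributes
$g_{n,j}(x)$, where $j$ is the number of vertices with two children.

It remains to count the trees.
Inorder reading is a bijection from increasing binary trees on $[n+1]$ to
permutations~\cite[Section~1.5]{Stanley_EC1}.
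The vertex $\pi(i)$ has a left child exactly when $i-1$ is a descent of
$\pi$, and a right child exactly when $i$ is an ascent.
So the trees in which every only child is a right child correspond to the
permutations with no two consecutive descents and no descent in
position~$n$, and their vertices with two children correspond to descents.
By Theorem~\ref{theorem_PRW}, exactly $\gamma_{j}(P_{\BB})$ of the trees
allowed in (c) contribute $g_{n,j}(x)$.
Theorem~\ref{theorem_main} completes the proof.
\end{proof}

\section{Concluding remarks}
\label{section_remarks}

Convexity enters Section~\ref{section_main} only through two facts: the
intervals above nonempty faces are Boolean, and each nonempty face
satisfies the Dehn--Sommerville relations.
Both hold in any Eulerian poset whose dual is simplicial, so the proof
applies unchanged in that generality.

The formula from which~\cite{EHR} starts is now a corollary.
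Let $B_{n,i}(x)$ enumerate by peaks the ballot words of length $n$ and
height $n-2i$. Cutting a Dyck word of semilength $n-j$ after $n$ letters,
and counting the possible second parts by the reflection principle, gives
\begin{align*}
g_{n,j}(x) & = \sum_{i=j}^{\lfloor n/2 \rfloor}
\left(\binom{n-2j}{i-j} - \binom{n-2j}{i-j-1}\right) \cdot B_{n,i}(x) .
\end{align*}
The coefficient of $x^{i}$ in $h(P,x)$ is
$h_{i} = \sum_{j} \gamma_{j}(P) \cdot \binom{n-2j}{i-j}$.
With $h_{-1} = 0$, Theorem~\ref{theorem_main} therefore yields
$g(P,x) = \sum_{i \leq n/2} (h_{i} - h_{i-1}) \cdot B_{n,i}(x)$.
This is Hetyei's formula in the lattice path form due to
Krattenthaler~\cite[Corollary~6.9 and Remark~6.12]{Hetyei_toric}.

The two real-rootedness conjectures of~\cite{EHR} have been settled by
Xiao~\cite{Xiao} and Alexandersson~\cite{Alexandersson}.
Our argument does not address the remaining conjecture, on the
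Kruskal--Katona inequalities~\cite[Conjecture~1.1]{EHR}.

\end{document}
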